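\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fh{{\mathfrak h}}
\def\fri{{\mathfrak i}}
\def\fj{{\mathfrak j}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fs{{\mathfrak s}}
\def\fu{{\mathfrak u}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\hL{{\hat L}}
\def\hD{{\hat D}}
\def\hW{{\hat W}}
\def\e{{\bf e}}
\def\f{{\bf f}}
\def\h{{\bf h}}
\def\vt{\vartheta}
\def\id{{\rm id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
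\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{Almost graded Lie algebras of Kac-Moody type and their classification.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automorphic Lie algebra is filtered by the order of poles, and in high degrees its
associated graded algebra is the positive part of a Kac-Moody algebra. We study all
Lie algebras with this property, assuming neither a reduction group nor a spectral
parameter. For every simple base algebra and every automorphism of finite order we
prove that such an algebra has an essentially unique realisation by matrix functions
and vector fields in one parameter, and that it is automorphic up to finite
dimensional pieces. In the case of $sl(2,\C)$ we give complete lists for four of the
five leading algebras which occur in the classification of Bury and Mikhailov. In
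particular, the leading algebra of a degenerate orbit has exactly seven isolated
deformations, counting the trivial one, and one one-parameter family.
\end{abstract}

\section{Introduction}

A Lax operator which is invariant under a reduction group \cite{mik81} takes its
values in an automorphic Lie algebra \cite{LM05}. The zero curvature equations use
only the commutation relations of this algebra and its almost grading. It is therefore
natural to classify the algebras together with their almost gradings.

Bury and Mikhailov \cite{BM} did this for $sl(2,\C)$ and finite groups of M\"obius
transformations. They found five types. They also proved, as did Lombardo and Sanders
\cite{LS}, that all non-cyclic groups give one and the same algebra on degenerate
orbits. The classification has since been extended to irreducible actions on
$sl(n,\C)$ \cite{KLS}, to complex tori \cite{KLO}, and to actions on any simple Lie
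algebra which factor through $PSL(2,\C)$ \cite{Kn}. In all these papers the curve, the
group and the matrices are given in advance.

It is remarked in \cite{BM} that an automorphic Lie algebra is a deformation of the
positive part of a Kac-Moody algebra, obtained by adding terms of lower degree to the
commutation relations. Which other algebras can be obtained in this way? Several
results bear on this question. Fialowski studied deformations of the maximal nilpotent
subalgebra of an affine algebra, including those produced by adding lower terms to its
generators \cite{F84}, and computed its cohomology with coefficients in loop modules
\cite{F94}. For algebras which are {\em already embedded} in a loop algebra, Ostapenko
\cite{Ost} constructed a spectral curve. For subalgebras complementary to the Taylor
series, Abedin \cite{Ab} proved that its genus is at most one, and Sokolov \cite{Sok}
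described the case of $so(3)$. Mathieu \cite{Mat} has recently recognised the vector
fields on a curve among simple Lie algebras with a suitable filtration.

In this paper we answer the question for abstract algebras and an arbitrary simple
base. An embedding into the loop algebra need not exist. We show that an essentially
unique realisation always exists once vector fields in the spectral parameter are
allowed (Theorem~\ref{real}). The reason is a vanishing theorem for cohomology in all
degrees (Proposition~\ref{van}). We deduce that the leading terms characterise
automorphic Lie algebras up to finite dimensional pieces (Theorem~\ref{char}). If the
leading terms are those of an automorphic Lie algebra on the sphere, then at most one
vector field is needed (Theorem~\ref{tri}). In Section~\ref{sl2} we obtain explicit
lists for $sl(2,\C)$. The theorem of \cite{BM}, \cite{LS} on degenerate orbits becomes
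a special case, with no inspection of groups or representations. The last section
explains what the results mean for Lax pairs.

\section{Kac-Moody algebras and almost graded algebras}

\subsection{Kac-Moody algebras and their derivations}

Let $\g$ be a simple complex Lie algebra of dimension $d$, and let $\phi$ be an
automorphism with $\phi^m=\id$. The order of $\phi$ may be smaller than $m$. We put
\[
 \omega=e^{2\pi i/m},\qquad \g_k=\{y\in\g\,|\,\phi y=\omega^ky\},\qquad
 d_0=\dim\g_0,\qquad t=\lambda^m .
\]
The centreless Kac-Moody algebra is $L=\bigoplus_{k\in\Z}L_k$, where
$L_k=\lambda^k\g_k$. The vector fields $W=\C[t,t^{-1}]\,t\partial_t$ act on it by
derivations. The semidirect sum
\[
 D=L\rtimes W=\bigoplus_{k\in\Z}D_k,\qquad \deg (t^j\cdot t\partial_t)=jm,
\]
is a graded Lie algebra.

We denote by $\hL,\hW,\hD$ the completions in which series may be infinite in the
direction of negative degrees, and by $\pi:\hD\to\hW$ the projection. Thus $\hL$ is a
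Lie algebra of dimension $d$ over $\F=\C((t^{-1}))$, and it becomes
$\g((\lambda^{-1}))$ over $\C((\lambda^{-1}))$. A non-zero $x\in\hD$ has a degree
$\deg x$ and a leading term $\bar x$. For a subspace $B\subset\hD$ we write $\gr B$
for the span of its leading terms. The group $\cU=\exp(\ad\hD_{<0})$ is generated by
formal gauge transformations and formal changes of the parameter $\lambda$ which do
not alter leading terms.

\begin{Lem}\label{gen}
Let $N\geqslant1$.
\begin{itemize}
\item[(i)] $L_{\geqslant N}$ is generated by its components of degree less than
$2N+m-1$. In particular, $L_{>0}$ is generated by $L_1,\ldots,L_m$.
\item[(ii)] Let $\End(\g)_n$ be the $\omega^n$-eigenspace of conjugation by $\phi$.
For all large $n$, every operator in $\lambda^n\End(\g)_n$ is a linear combination of
products of operators $\ad y$ with homogeneous $y\in L_{\geqslant N}$.
\item[(iii)] A non-zero graded subspace of $L$ which is stable under
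$\ad L_{\geqslant N}$ contains $L_{\geqslant N'}$ for some $N'$.
\end{itemize}
\end{Lem}
{\bf Proof.} Statement (i) follows from $\g_k=\sum_{i=N}^{N+m-1}[\g_i,\g_{k-i}]$.
By Burnside's theorem, $\End(\g)$ is spanned by finitely many non-empty products of
operators $\ad y$ with $y\in\bigcup\g_k$. A large power of $\lambda$ can be
distributed among the factors of such a product, and this gives (ii). Since
$\End(\g)_n\,y=\g_{n+k}$ for $0\ne y\in\g_k$, statement (iii) follows from (ii).
\hfill$\blacksquare$

\subsection{Almost graded algebras}

\begin{Def}
An {\em almost graded algebra} is a Lie algebra $A=\bigcup A_k$ with finite
dimensional subspaces $0=A_{-1}\subset A_0\subset A_1\subset\cdots$ such that
$[A_i,A_j]\subset A_{i+j}$. Its {\em leading algebra} is
$\gr A=\bigoplus A_k/A_{k-1}$. A {\em graded isomorphism} is an isomorphism which
respects the filtrations. We say that $A$ is of {\em Kac-Moody type} $(\g,\phi)$ if
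the graded algebras $(\gr A)_{\geqslant N}$ and $L_{\geqslant N}$ are isomorphic for
some $N\geqslant1$.
\end{Def}

In contrast to \cite{BM}, we do not bound the number of lower terms in a commutator,
and we do not assume a module structure over a ring of functions.

{\bf Example:} Let $G$ be a finite group of automorphisms of a compact Riemann surface
$Y$, let $\Gamma$ be an orbit, and let $G$ act on $\g$ by automorphisms. The
{\em automorphic Lie algebra} $\cA$ consists of the equivariant meromorphic maps
$Y\to\g$ with poles in $\Gamma$ only. Take $\gamma\in\Gamma$ with stabiliser of order
$m$. Choose a local parameter $\lambda^{-1}$ at $\gamma$ such that a generator of the
stabiliser multiplies $\lambda$ by $\omega$, and let $\phi$ be the action of this
generator on $\g$. Expansion at $\gamma$ embeds $\cA$ into $\hL$.

For large $k$ the Riemann-Roch theorem gives a function whose only pole is at $\gamma$
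and has order $k$. Averaging its products with elements of $\g_k$, we see that
$L_k\subset\gr\cA$. Hence $\cA$ is of type $(\g,\phi)$. On the sphere such functions
exist for all $k\geqslant1$, so that
\begin{equation}\label{sphere}
 \gr\cA=\fk\oplus L_{>0},
\end{equation}
where $\fk=\g^G$ is a subalgebra of $\g_0$.

We call a subalgebra $B\subset\hD$ a {\em lattice} if $\gr B$ contains some
$L_{\geqslant N}$ as a subspace of finite codimension. Degrees on a lattice are
bounded below. Therefore $\dim B/B_1=\dim \gr B/\gr B_1$ for every subspace
$B_1\subset B$.

\section{Almost graded algebras for an arbitrary simple $\g$}

\subsection{A vanishing theorem}

Let $D$ be a graded module over a graded Lie algebra $\fs$. We denote by
$H^q_{\rm gr}(\fs,D)$ the cohomology of the complex spanned by homogeneous cochains.

\begin{Pro}\label{van}
$H^q_{\rm gr}(L_{\geqslant N},D)=0$ for all $q\geqslant0$ and $N\geqslant1$.
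\end{Pro}

The proof applies the idea of Demazure's proof of Bott's theorem \cite{Dem} to the
affine simple root at the point $\lambda=1$. For related computations with evaluation
modules see \cite{F94}, \cite{Tel}.

{\bf Proof.} Put $\fa=L_{\geqslant N}$ and $s=t-1$. We expand $x\in\fa$ near
$\lambda=1$ as $x=x_0+x_1s+\cdots$.

{\em Step 1: reduction to a finite dimensional module.} Multiplication by $t$ on $D$
commutes with $\ad\fa$. The quotient module is $E=D/sD=\g\oplus\C\partial$, where
$\partial$ is the class of $t\partial_t$, and
\[
 x\cdot y=[x_0,y]\quad(y\in\g),\qquad x\cdot\partial=-x_1 .
\]
The module $E$ is graded modulo $m$, and each $D_k$ maps isomorphically onto the
corresponding component. Hence the homogeneous cochains of any $m$ consecutive degrees
form a complex isomorphic to the full cochain complex $C^*(\fa,E)$. The latter is dual
to the chain complex of $E^*$. It is thus enough to prove that $H_*(\fa,E^*)=0$.

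{\em Step 2: local finiteness.} Choose a $\phi$-stable triangular decomposition
$\g=\fn_-\oplus\fh\oplus\fn_+$ (see \cite{Kac}, Chapter 8). Let $\fb=\fh\oplus\fn_+$,
and let $\theta$ be the highest root. For $y\in\g$ with components $y_k\in\g_k$ we put
\[
 \tilde y=\sum_{k=N}^{N+m-1}\lambda^ky_k\in\fa .
\]
Then $\tilde y_0=y$. For a root vector $e_\alpha$, the function $\tilde e_\alpha$
takes values in $\fn_+$ or in $\fn_-$, so $\ad\tilde e_\alpha$ is nilpotent. We define
subalgebras $\fc\subset\fj\subset\fri\subset\fa$ by the conditions $x_0=0$,
$x_0\in\fn_+$ and $x_0\in\fb$ respectively. Then $\fa/\fc=\g$ and $\fri/\fj=\fh$.

Suppose that all root vectors of a semisimple Lie algebra act locally nilpotently on a
module. Then so do the elements $\exp(\ad e_\alpha)e_{-\alpha}$, and together with the
root vectors they span the algebra. By the Poincar\'e-Birkhoff-Witt theorem the module
is then a sum of finite dimensional irreducible modules. This applies to the
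$\g$-modules $H_q(\fc)$.

Let $\xi,\eta\in E^*$ be the coefficients of $e_{-\theta}$ and of $\partial$. For
$x\in\fri$ we have
\[
 x\xi=\theta(x_0)\xi+\xi(x_1)\eta,\qquad x\eta=0 ,
\]
where $\theta$ is extended by zero on $\fn_+$. So $Q=\Span(\xi,\eta)$ is an
$\fri$-submodule, and the first of the sequences
\begin{equation}\label{seq}
 0\to\C\to Q\to\C_\theta\to0,\qquad 0\to\C\to E^*\to\g^*\to0
\end{equation}
is embedded in the second. Here $\C_\theta$ is the highest weight line of $\g^*$.

{\em Step 3: the affine root.} Let $\fp$ consist of the elements of $\fa[s^{-1}]$
whose expansion lies in the minimal parahoric subalgebra
$\C s^{-1}e_\theta+\fb+s\g[[s]]$. An element of $\fa[s^{-1}]$ which is regular at
$\lambda=1$ belongs to $\fa$. The preimage of the pro-nilpotent radical is therefore
\[
 \fu=\{x\in\fj\,|\,\xi(x_1)=0\}.
\]
It is an ideal of $\fp$, and $\fp/\fu=\C\epsilon_-\oplus\fh\oplus\C\epsilon_+$, where
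$\epsilon_+$ and $\epsilon_-$ are the classes of $s\tilde e_{-\theta}$ and
$s^{-1}\tilde e_\theta$. We normalise $e_\theta$ so that
$\epsilon_0=[\epsilon_+,\epsilon_-]=-\theta^\vee$. Then $\epsilon_\pm,\epsilon_0$ span
a copy of $sl(2,\C)$. Both representatives are ad-nilpotent, so $H_q(\fu)$ is a sum of
finite dimensional $sl(2,\C)$-modules.

The ideal $\fu$ acts trivially on $Q$, and
\[
 \epsilon_+\xi=\eta,\qquad \epsilon_0\xi=-2\xi,\qquad \epsilon_0\eta=0 .
\]
Thus $Q$ is the two-dimensional representation with $\epsilon_0$ shifted by $-1$. As a
module over $\epsilon_0,\epsilon_+$, the space $H_q(\fu,Q)=H_q(\fu)\otimes Q$ is
therefore a sum of finite dimensional irreducible $sl(2,\C)$-modules with the same
shift. For a summand of highest weight $n\geqslant0$, the groups $H_0$ and $H_1$ of
$\fj/\fu=\C\epsilon_+$ have weights $-n-1$ and $n+1$. Neither is zero. By the
Hochschild-Serre spectral sequence, $\epsilon_0$ acts invertibly on $H_*(\fj,Q)$.

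{\em Step 4: comparison.} Let $V_0=\C$ and $V_\theta=\g^*$. For $\mu=0,\theta$ consider
the natural maps
\begin{equation}\label{comp}
 H_q(\fj,\C_\mu)^{(0)}\longleftarrow H_q(\fc,\C_\mu)_{\fb}
 \longrightarrow H_q(\fc,V_\mu)_{\g}.
\end{equation}
Subscripts denote coinvariants, and the superscript denotes the generalised zero
weight space of $\fh$. The right map is bijective by highest weight theory.

For the left map we use the spectral sequence of $\fc\subset\fj$, with terms
$H_p(\fn_+,H_q(\fc))\otimes\C_\mu$. It shows first that $\fh$ acts locally finitely.
By Kostant's theorem \cite{Kos}, the weights of $H_p(\fn_+,V)$ for an irreducible $V$
with lowest weight $-\nu$ are $\varrho-w(\nu+\varrho)$. Here $w$ runs over the Weyl
group elements of length $p$, and $\varrho$ is the half-sum of the positive roots.
Since $\mu$ is dominant, the weight $-\mu$ occurs only for $p=0$. So the left map is
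bijective too.

The maps (\ref{comp}) commute with the connecting homomorphisms of the sequences
(\ref{seq}). By Step 3 the connecting homomorphism
$H_q(\fj,\C_\theta)^{(0)}\to H_{q-1}(\fj)^{(0)}$ is bijective for all $q$. Hence so is
$H_q(\fc,\g^*)_\g\to H_{q-1}(\fc)_\g$. All the $\g$-modules in the long exact sequence
are locally finite, hence semisimple, and we obtain $H_*(\fc,E^*)_\g=0$. A locally
finite $\g$-module without trivial summands has zero homology. The spectral sequence
of $\fc\subset\fa$ now gives $H_*(\fa,E^*)=0$.\hfill$\blacksquare$

\subsection{Realisation with a spectral parameter}

\begin{The}\label{real}
Let $A$ be an almost graded algebra of type $(\g,\phi)$, and let $\fs=\gr A$.
\begin{itemize}
\item[(i)] The identification $\fs_{\geqslant N}=L_{\geqslant N}$ extends uniquely to
a graded homomorphism $\iota:\fs\to D$, and $H^*_{\rm gr}(\fs,D)=0$.
\item[(ii)] There is a homomorphism $\rho:A\to\hD$ with
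$\rho(A_k)\subset\hD_{\leqslant k}$ which induces $\iota$. Its kernel is finite
dimensional and its image is a lattice.
\item[(iii)] Any two such homomorphisms differ by an element of $\cU$.
\end{itemize}
In particular, let $\fs$ be a graded subalgebra of finite codimension in
$L_{\geqslant0}$. Then $\rho$ is injective. The almost graded algebras with leading
algebra $\fs$, up to graded isomorphisms inducing the identity on $\fs$, correspond
bijectively to the $\cU$-orbits of subalgebras $B\subset\hD$ with $\gr B=\fs$.
\end{The}
{\bf Proof.} (i): The subalgebra $\fa=\fs_{\geqslant N}$ is an ideal of finite
codimension. For $x\in\fs_k$ the map $\ad x:\fa\to\fa\subset D$ is a 1-cocycle of
degree $k$. By Proposition~\ref{van} it equals $\ad\iota(x)$ for a unique
$\iota(x)\in D_k$. Uniqueness implies that $\iota$ is a homomorphism and is the
identity on $\fa$. The vanishing of $H^*_{\rm gr}(\fs,D)$ follows from
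Proposition~\ref{van} by the Hochschild-Serre spectral sequence.

(ii): We identify $A$ with $\fs$ as a filtered vector space and denote the bracket of
$A$ by $\mu$. Let $\rho=\iota+\rho_1+\cdots+\rho_{n-1}$, where $\rho_j:\fs\to D$ has
degree $-j$. Suppose that the defect
\[
 \Theta(x,y)=[\rho x,\rho y]-\rho\,\mu(x,y)
\]
has only components of degree at most $-n$. This is true for $n=1$. The Jacobi
identities in $A$ and in $D$ give
\[
 \sum_{\rm cyclic}\big([\rho x,\Theta(y,z)]+\Theta(x,\mu(y,z))\big)=0 .
\]
So the component of $\Theta$ of degree $-n$ is a 2-cocycle of $\fs$. By (i) it is the
coboundary of some $-\rho_n$, and adding $\rho_n$ to $\rho$ removes this component.
The series $\iota+\sum\rho_n$ converges in $\hD$ to a homomorphism. It maps the
subspace $\fa$, which has finite codimension, injectively onto a subspace with leading
terms $L_{\geqslant N}$. This proves the claims about the kernel and the image.

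(iii): If $\rho$ and $\rho'$ first differ in degree $-n$, then that component of
$\rho'-\rho$ is a 1-cocycle. It has the form $x\mapsto[\zeta,\iota x]$ with
$\zeta\in D_{-n}$. Replacing $\rho$ by $\exp(\ad\zeta)\rho$ removes it. The infinite
product of these transformations converges in $\cU$.

If $\fs\subset L_{\geqslant0}$, then $\iota$ is the inclusion. So $\rho$ preserves
degrees and leading terms, and the last statement follows from (ii) and (iii).
\hfill$\blacksquare$

\subsection{The spectral curve}

For a lattice $B$ we put $B'=B\cap\hL$. We first show that the vector fields make only
a finite contribution to $B$. Let
\[
 \St(x_1,x_2,x_3,x_4)=\sum_{\sigma\in S_4}\sgn(\sigma)\,
 \ad x_{\sigma1}\ad x_{\sigma2}\ad x_{\sigma3}\ad x_{\sigma4}.
\]
This operator vanishes on a three-dimensional algebra over any field. It also vanishes
on $\hW$. Indeed, $\St(x_1,\ldots,x_4)y$ contains four derivatives in total, whereas a
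non-zero skew-symmetric differential expression in four functions needs at least six.

\begin{Lem}\label{ident}
For every lattice $B$ the ideal $B'$ has finite codimension. If $\g=sl(2,\C)$, then
$B$ satisfies the identity $\St=0$ if and only if $B=B'$.
\end{Lem}
{\bf Proof.} By Lemma~\ref{gen}(iii) it is enough for the first claim to show that
$B'\ne0$. All values $\St(x_1,\ldots,x_4)y$ lie in $B'$. So both claims follow if we
find a non-zero value whenever $\g\ne sl(2,\C)$ or $B\ne B'$. Collecting the terms in
pairs, and writing $X_i=\ad x_i$ and $X_i'=\ad[w,x_i]$, we have
\begin{equation}\label{st}
 \St(w,x_1,x_2,x_3)=\sum_{\sigma\in S_3}\sgn(\sigma)
 \big(X'_{\sigma1}X_{\sigma2}X_{\sigma3}+X_{\sigma1}X_{\sigma2}X'_{\sigma3}\big).
\end{equation}

Suppose that $\g$ has adjacent simple roots $\alpha,\beta$. Take $h_1,h_2\in\fh$ dual
to them. Then (\ref{st}) gives
\[
 \St(h_1,h_2,e_\alpha,e_\beta)=-(\ad e_\alpha\ad e_\beta+\ad e_\beta\ad e_\alpha),
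\]
which does not annihilate $e_{-\beta}$. By multilinearity $\St$ has a non-zero value
on homogeneous elements of $L_{\geqslant N}$, and hence on $B$.

Now let $\g=sl(2,\C)$ and $\pi(B)\ne0$. Choose the standard basis $\e,\f,\h$ to
consist of eigenvectors of $\phi$. Put $\delta(x)=\deg x-\deg\pi x\geqslant0$, and let
$w\in B$ have the least value $\delta(w)=\delta_0$. If $\bar x,\bar y\in L$ do not
commute, then $\delta([x,y])\geqslant\delta(x)+\delta(y)>\delta_0$. Taking commutators,
we can therefore choose $x_1,x_2,x_3,y\in B$ with $\delta>\delta_0$ and with leading
terms
\[
 \lambda^{n_1}\h,\quad\lambda^{n_2}\h,\quad\lambda^{n_3}\e,\quad\lambda^{n_4}\h,
 \qquad n_1\ne n_2 .
\]
Split each argument of $\St(w,x_1,x_2,x_3)y$ into its parts in $\hL$ and in $\hW$. The
term with all arguments in $\hL$ vanishes. Let $\Sigma$ be the sum of the five
degrees. A term containing $\pi x_i$ or $\pi y$ has degree less than
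$\Sigma-\delta_0$. One term remains. If $\pi w$ has leading term
$c\,t^j\lambda\partial_\lambda$, then by (\ref{st}) its component of degree
$\Sigma-\delta_0$ is
\[
 c(n_1-n_2)\,t^j\lambda^{n_1+\cdots+n_4}\,[(\ad\h)^2,\ad\e]\,\h
 =-8c(n_1-n_2)\,t^j\lambda^{n_1+\cdots+n_4}\e\ne0 .\qquad\blacksquare
\]

The next lemma is a twisted version of Ostapenko's construction \cite{Ost} (see also
\cite{Ab}). We include the proof.

\begin{Lem}\label{curve}
Let $B$ be a lattice, let $R=\{f\in\F\,|\,fB'\subset B'\}$, and let $K$ be the field
of fractions of $R$.
\begin{itemize}
\item[(i)] $K$ is the function field of a compact Riemann surface $X$, and $\F$ is its
completion at a point $\infty$. The normalisation $\tilde R$ of $R$ is the ring of
functions regular outside $\infty$.
\item[(ii)] $B'$ is a finitely generated $R$-module, and $\F\otimes_KKB'=\hL$.
\item[(iii)] The vector fields in $\pi(B)$ preserve $R$ and $\tilde R$.
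\end{itemize}
\end{Lem}
{\bf Proof.} Let $c$ be a multilinear central polynomial for $d\times d$ matrices
\cite{Raz}. There are matrices $X_i\in\End(\g)_{n_i}$ for which $c(X_1,X_2,\ldots)$ is
a non-zero scalar, and then $m$ divides $\sum n_i$. We may increase each $n_i$ by any
multiple of $m$. By Lemmas~\ref{gen}(ii) and \ref{ident}, for large $n_i$ the
associative algebra generated by $\ad B'$ contains operators with leading terms
$\lambda^{n_i}X_i$. The value of $c$ on them is a scalar series of degree $\sum n_i$
which preserves $B'$. Thus $R$ has elements of degree $km$ for all large $k$. It has
no non-zero element of negative degree, since degrees on $B'$ are bounded below.

Take $f\in R$ of degree $km>0$. Comparing leading terms, we see that $R$ and $B'$ are
free $\C[f]$-modules of ranks $k$ and $dk$. Hence $[K:\C(f)]=k$ and $\dim_KKB'=d$. The
degree defines a point $\infty$ of the curve $X$ of $K$, with completion $\F$. The
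function $f$ has a pole of order $k$ there, so it has no other poles. The integral
closure of $\C[f]$ in $K$ is $\tilde R$, which proves (i). Since $B'$ spans $\hL$ over
$\F$, we also get (ii).

For $b\in B$, $f\in R$ and $x\in B'$ we have $\pi(b)(f)\,x=[b,fx]-f[b,x]\in B'$. So
$\pi(B)$ preserves $R$. In characteristic zero a derivation of a Noetherian domain
preserves its normalisation \cite{Sei}, and (iii) follows.\hfill$\blacksquare$

We call two Lie algebras {\em commensurable} if they contain isomorphic subalgebras of
finite codimension.

\begin{The}\label{char}
A Lie algebra $A$ admits an almost grading of type $(\g,\phi)$ for some $\phi$ if and
only if its quotient by a finite dimensional ideal is commensurable with an
automorphic Lie algebra with base $\g$ and one orbit of poles. The reduction group can
be taken to be a group of symmetries of the Dynkin diagram.
\end{The}
{\bf Proof.} Let $A$ be of type $(\g,\phi)$, and let $B=\rho(A)$. By
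Lemma~\ref{curve}, $KB'$ is a form of $\g$ over the function field of a complex curve.
By the theorems of Tsen and Steinberg every such form is quasi-split (see \cite{Ser},
Chapter III, \S2). This means that $KB'\simeq(\g\otimes K')^G$, where $K'/K$ is a
Galois extension whose group $G$ acts faithfully on $\g$ by diagram automorphisms.

Let $Y$ be the curve of $K'$, and let $\Gamma$ be the fibre over $\infty$. The
corresponding automorphic Lie algebra $\cA$ is a finitely generated $R$-module which
spans $KB'$. The same is true of $B'$. Hence $\cA\cap B'$ has finite codimension in
both, and also in $B$ by Lemma~\ref{ident}.

For the converse we may factor out the ideal, since an almost grading of the quotient
can be pulled back. So let $S$ be a subalgebra of finite codimension both in $A$ and
in an automorphic Lie algebra $\cA\subset\hL$. The subalgebras
\[
 S_1=\{x\in S\,|\,[x,A]\subset S\},\qquad S_2=\{x\in S_1\,|\,[x,A]\subset S_1\}
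\]
have finite codimension, so they are lattices. For $a\in A$ the map
$\ad a:S_1\to\hD$ is a 1-cocycle. It raises degrees by a bounded amount, because
$\gr S_1$ is finitely generated. Its top component is a homogeneous cocycle of
$\gr S_1$, and so is a coboundary by Theorem~\ref{real}(i). Subtracting it and
repeating, we find $r(a)\in\hD$ with $\ad a=\ad r(a)$ on $S_1$.

The centraliser of a lattice in $\hD$ is zero, by the vanishing of $H^0_{\rm gr}$.
Hence $r$ is well defined and is the identity on $S$. Acting on $S_2$, we see that it
is a homomorphism. The subspaces $A_k=r^{-1}(\hD_{\leqslant k})$, $k\geqslant0$, give
the required almost grading.\hfill$\blacksquare$

For the leading algebras (\ref{sphere}) much more can be said. In this case we
identify $A$ with $\rho(A)$ and write $A'=A\cap\hL$.

\begin{The}\label{tri}
Let $\gr A=\fk\oplus L_{>0}$, where $\fk$ is any subalgebra of $\g_0$. Then exactly
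one of the following holds:
\begin{itemize}
\item[(a)] $A=A'$, and $X$ is the sphere;
\item[(b)] $A=A'$, $X$ is an elliptic curve, $\phi=\id$ and $\fk=0$;
\item[(c)] $A'$ has codimension one in $A$, $X$ is the sphere, and
$\pi(A)=\C J\partial_J$ for a suitable generator $J$ of $\tilde R$.
\end{itemize}
\end{The}
{\bf Proof.} We begin with a Riemann-Roch computation, as in \cite{Ab}. Let $\cM$ be
the vector bundle on $X$ with sections $M=\tilde RA'$ outside $\infty$ and with
completed stalk $\hL_{\leqslant0}$ at $\infty$. Then
\[
 H^0(\cM)=M\cap\hL_{\leqslant0},\qquad H^1(\cM)=\hL/(M+\hL_{\leqslant0}).
\]
The Killing form embeds $\cM$ into $\cM^*$. The dual of $\hL_{\leqslant0}$ is
$\hL_{\leqslant m-1}$, so the cokernel has length $d-d_0$ at $\infty$. Let $\ell$ be
its total length at the other points, and let $g$ be the genus of $X$. Then
\begin{equation}\label{rr}
 \dim H^0(\cM)-\dim H^1(\cM)=d(1-g)-\tfrac12(d-d_0+\ell).
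\end{equation}

If $A=A'$, then $H^1(\cM)=0$ and (\ref{rr}) gives $g\leqslant1$. The equality $g=1$
forces $d_0=d$ and $H^0(\cM)=0$, that is, $\phi=\id$ and $\fk=0$.

Suppose that $\pi(A)\ne0$. By Lemma~\ref{gen}(i) the algebra $A$ is generated by
$A_m$. The leading terms of $A$ lie in $L$, and degrees in $W$ are divisible by $m$.
So $\pi(A_m)\subset\hW_{\leqslant0}$, and therefore $\pi(A)\subset\hW_{\leqslant0}$.
Together with Lemma~\ref{curve}(iii), this shows that $\pi(A)$ consists of holomorphic
vector fields on $X$ which vanish at $\infty$. Hence $X$ is the sphere,
$\tilde R=\C[J]$, and $\pi(A)\subset\Span(\partial_J,J\partial_J)$.

It remains to exclude the possibility that $\pi(b)=\partial_J$ for some $b\in A$. In
that case $R$ is stable under $\partial_J$, so $R=\C[J]$ and $M=A'$. The Killing form
is invariant under $\ad b$. Hence its determinant in a $\C[J]$-basis of $A'$ divides
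its own derivative, and so $\ell=0$. The right hand side of (\ref{rr}) is then
$\frac12(d+d_0)\geqslant d_0$. But a count of leading terms shows that the left hand
side is $\dim\fk-\dim\pi(A)<d_0$. This is a contradiction. Thus $\pi(A)$ is spanned by
a single field $(J-c)\partial_J$, and we replace $J$ by $J-c$.\hfill$\blacksquare$

\section{Almost graded algebras in the case $\g=sl(2,\C)$}\label{sl2}

We write $sl_2=sl(2,\C)$ and $\vt=J\partial_J$, and we take $m=1$ when $\phi=\id$. By
(\ref{sphere}), the five types of \cite{BM} have the following leading algebras:
\[
\begin{array}{c|ccccc}
 &\cA^0&\cA^1&\cA^1_1&\cA^2&\cA^2_\mu\\ \hline
 \phi&\id&\ne\id&\id&\ne\id&\id\\
 \gr\cA& sl_2[\lambda]&\C\h\oplus L_{>0}&\C\h\oplus\lambda sl_2[\lambda]&L_{>0}&
 \lambda sl_2[\lambda]
\end{array}
\]
We use the form $(x,y)=\frac12{\rm tr}\,xy$. It satisfies
\begin{equation}\label{vec}
\begin{gathered}
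{}[x,[x,y]]=4(x,x)y-4(x,y)x,\qquad ([x,y],[x,y])=4(x,y)^2-4(x,x)(y,y),\\
 ([x,y],z)^2=-4\det{\rm Gram}(x,y,z).
\end{gathered}
\end{equation}
In cases (a) and (c) of Theorem~\ref{tri} its values on $A'$ lie in $\tilde R=\C[J]$,
where $\deg J=m$.

\subsection{The leading algebra of a degenerate orbit}

Let $\phi\ne\id$. Then $L_{>0}$ is generated by $\lambda^i\e$ and $\lambda^j\f$, where
$i,j\geqslant1$ and $i+j=m$. It is defined by the two Serre relations (\cite{Kac},
Theorem 9.11). By Lemma~\ref{gen}(iii) its proper graded quotients are finite
dimensional. This gives the following criterion.

\medskip\noindent
$(*)$ \ Let an infinite dimensional Lie algebra be generated by $x,y$, and filter it
by $\deg x=i$, $\deg y=j$. If $(\ad x)^3y$ and $(\ad y)^3x$ are combinations of
commutators of lower degree, then its leading algebra is $L_{>0}$.
\medskip

We denote by $\cO(p,q)$ the algebra with generators $x,y$ and the Dolan-Grady
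relations \cite{DG}
\[
 (\ad x)^3y=4p\,[x,y],\qquad(\ad y)^3x=4q\,[y,x].
\]
By (\ref{vec}) these relations hold for any matrices with constant $(x,x)=p$ and
$(y,y)=q$. The pairs
\[
 (\e,\;J\f),\qquad(\h,\;J(\h+\e-\f)),\qquad
 (\lambda\e+\lambda^{-1}\f,\;\lambda^{-1}\e+\lambda\f)
\]
generate infinite dimensional algebras. By $(*)$ they realise $\cO(0,0)$, $\cO(1,0)$
and $\cO(1,1)$, all with leading algebra $L_{>0}$. The last one is the Onsager algebra,
and it is the algebra $\cA^2$ of \cite{BM}.

\begin{Pro}\label{dg}
Let $\phi\ne\id$, $\gr A=L_{>0}$ and $A=A'$. Then $A$ is isomorphic to $\cO(0,0)$,
$\cO(1,0)$ or $\cO(1,1)$. For $m=2$ the isomorphism can be chosen to be graded.
\end{Pro}
{\bf Proof.} We may assume that $i\leqslant j$. Take $x,y\in A$ with leading terms
$\lambda^i\e$ and $\lambda^j\f$. They generate $A$. The polynomial $(x,y)$ has degree
one in $J$. Since $\e$ and $\f$ are nilpotent,
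\[
 \deg(x,x)<2i\leqslant m,\qquad\deg(y,y)<2j<2m .
\]
So $(x,x)=p$ is constant, and $(y,y)$ is at most linear in $J$. If $i=j$, then $(y,y)$
is constant too. If $i<j$, we make it constant by adding a multiple of $x$ to $y$. We
obtain a surjection $\cO(p,q)\to A$, which is bijective on leading algebras. It
remains to rescale $x,y$ and, if necessary, to exchange them.\hfill$\blacksquare$

{\bf Remark:} This contains the theorem of \cite{BM}, \cite{LS} on degenerate orbits.
For a faithful action of a non-cyclic group we have $\g^G=0$ and $\phi\ne\id$, so
Proposition~\ref{dg} applies. At each of the two other degenerate orbits the values of
the algebra lie on a line. Hence the Gram determinant of $x,y,[x,y]$ has two distinct
zeros as a polynomial in $J$. It is proportional to $(pq-(x,y)^2)^2$, so $pq\ne0$, and
the algebra is $\cO(1,1)$.

We now take $m=2$, which is the grading used for the deformation in \cite{BM}, and
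drop the assumption $A=A'$. Consider the following subalgebras of
$sl_2[J]\rtimes\C\vt$:
\begin{align*}
 \cE(u)&=\C(\vt+u)\oplus Jsl_2[J],\qquad 0\ne u\in sl_2,\\
 \cE_1&=\C\vt\oplus\Span(\h,J\e,J\f)\oplus J^2sl_2[J],\\
 \cE_2&=\C\vt\oplus sl_2\oplus J^2sl_2[J],\\
 \cE_3&=\C(\vt+\tfrac14\h)\oplus\C(\e+J\f)\oplus J\C[J]\h\oplus J\C[J]\e
        \oplus J^2\C[J]\f,\\
 \cE_4&=\C\vt\oplus\C[J]\h\oplus J\C[J]\e\oplus J^2\C[J]\f .
\end{align*}
We filter them by the length of commutators in the generators $w,z$ of the table
below. In its first row $\nu$ is a nilpotent matrix with $(u,\nu)\ne0$. In the other
rows $z$ is written as a sum of three eigenvectors of $\ad w$, with eigenvalues
$1-\kappa$, $1$ and $1+\kappa$.
\[
\begin{array}{l|l|l|c}
 &w&z&\kappa\\ \hline
 \cE(u)&\vt+u&J\nu&2\sqrt{(u,u)}\\
 \cE_1&\vt&\h+2J(\e+\f)+2J^2(\f-\e-\h)&1\\
 \cE_2&\vt+\frac12\h&\f+(\e+J^2\f)+(J^4\f+J^3\h-J^2\e)&2\\
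 \cE_3&\vt+\frac14\h&(\e+J\f)+J\h-J\e&\frac12\\
 \cE_4&\vt&\h+2J(\h+\e)+J^2(4\f-2\h-\e)&1
\end{array}
\]

\begin{The}\label{list}
Let $m=2$ and $\phi\ne\id$. An almost graded algebra has the leading algebra $L_{>0}$
if and only if it is graded isomorphic to one of
\[
 \cO(0,0),\quad\cO(1,0),\quad\cO(1,1),\quad\cE_1,\quad\cE_2,\quad\cE_3,\quad\cE_4,
 \quad\cE(u).
\]
The algebras $\cE(u)$ and $\cE(u')$ are graded isomorphic if $(u,u)=(u',u')$. There
are no other isomorphisms in this list, graded or not.
\end{The}
{\bf Proof.} Throughout the proof $z_k=(\ad w)^kz$, $n=[z,z_1]$ and
$V=\Span(z,z_1,z_2)$. Note that $[w,n]=[z,z_2]$.

{\em Existence.} In each row of the table $V$ is stable under $\ad w$, so $z_3\in V$.
It is $Jsl_2$ in the first row, and the span of the three eigenvectors in the others.
Taking commutators, we see that $V$ generates the part of the algebra which lies in
$sl_2[J]$. In the first three rows $(z,z)$ is constant, so $[z,n]=4(z,z)z_1$. For
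$\cE_3$ and $\cE_4$ direct substitution gives, respectively,
\[
 z_2=\tfrac32z_1-\tfrac14(2+J)z+\tfrac14n,\qquad z_2=\tfrac32z_1-Jz-\tfrac14n .
\]
In all five cases, therefore, $[z,n]-2\varepsilon[z,z_2]\in\Span(z_1,n)$, with
$\varepsilon=0,0,0,2,-2$ respectively. For $y=z-\varepsilon w$ we have
\[
 (\ad w)^3y=z_3,\qquad-(\ad y)^3w=[z,n]-2\varepsilon[z,z_2]+\varepsilon^2z_3 ,
\]
and $(*)$ applies.

{\em Completeness.} By Proposition~\ref{dg} we may assume that $\pi(A)=\C\vt$. Then
$A_1=\Span(w,z)$, where $\pi w=\vt$ and $z\in A'$. We add a multiple of $z$ to $w$,
rescale $z$ and change the basis of $sl_2$ so that $\bar w=\lambda\e$ and
$\bar z=\lambda(\f+\varepsilon\e)$. Then
\[
 \bar z_1=\lambda^2\h,\qquad\bar z_2=-2\lambda^3\e,\qquad
 \bar n=2\lambda^3(\f-\varepsilon\e),
\]
and $A'\cap A_3=V\oplus\C n$. Comparing the leading terms in degree four, we find that
\begin{equation}\label{rel}
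 z_3\in V\oplus\C n,\qquad[z,n]-2\varepsilon[z,z_2]\in V\oplus\C n .
\end{equation}
The leading terms also give the degrees in $J$ of the scalar products. Those of
$(z,z)$ and $(z,z_1)$ are at most one. All products on $V$ have degree at most two,
and $(z,z_2)$ has degree exactly two. The product $(n,z_2)$ has degree three.

Pair the first relation of (\ref{rel}) with $z_2$. Since
$(z_3,z_2)=\frac12\vt(z_2,z_2)$ has degree at most two, the coefficient of $n$
vanishes. So $T=\ad w$ preserves $V$, and $z$ is a cyclic vector for it. It follows
that $V$ generates $A'$.

Write the form on $V$ as $G_0+JG_1+J^2G_2$. By (\ref{vec}) its determinant has degree
six, so $G_2$ is non-degenerate. Invariance under $\ad w$ gives
\begin{equation}\label{wt}
 G_k(Tx,y)+G_k(x,Ty)=k\,G_k(x,y).
\end{equation}
Thus $T-1$ is a non-zero skew operator for $G_2$. The eigenvalues of $T$ are $1$ and
$1\pm\kappa$, where we take ${\rm Re}\,\kappa\geqslant0$.

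Suppose first that $G_0=G_1=0$. By (\ref{vec}), $J^{-1}V$ is then a subalgebra
isomorphic to $sl_2$, and $T-1=\ad u$ with $u\ne0$. Hence $A=\cE(u)$. Here $z=J\nu$,
and $\nu$ is nilpotent because $(z,z)$ is at most linear in $J$. The vector $\nu$ is
cyclic exactly when $(u,\nu)\ne0$. By conjugation, such a pair $(u,\C\nu)$ can be
brought to the form $(\e+(u,u)\f,\ \C\f)$. So the graded isomorphism class depends
only on $(u,u)$.

Otherwise, by (\ref{wt}), the sum of some two eigenvalues (possibly equal) is $0$ or
$1$. This gives $\kappa\in\{\frac12,1,2\}$. Write $z=v_-+v_0+v_+$ as a sum of
eigenvectors. By (\ref{wt}) their Gram matrix is
\begin{equation}\label{gram}
 \begin{pmatrix}pJ^{2-2\kappa}&qJ^{2-\kappa}&aJ^2\\ qJ^{2-\kappa}&bJ^2&0\\
 aJ^2&0&0\end{pmatrix},\qquad ab\ne0,\quad(p,q)\ne(0,0).
\end{equation}
Here $q=0$ if $\kappa=\frac12$, and $p=0$ if $\kappa=2$. Since $(z,z)$ is at most
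linear in $J$, we also have $b=-2a$.

If $\kappa=1$ and $q\ne0$, there is one more condition. In this case $(z,z)=p+2qJ$, so
$\varepsilon\ne0$. Pairing the second relation of (\ref{rel}) with $z$ shows that its
right hand side does not involve $z_2$. Pairing it with $n$ then shows that
$\vt(n,n)$ is a constant multiple of $(n,n)$. Hence
\[
 (n,n)=-8qb\,J^3-4(pb-q^2)J^2
\]
is a monomial, and $pb=q^2$.

Four cases remain:
\[
 \kappa=1,\ q=0;\qquad\kappa=2;\qquad\kappa=\tfrac12;\qquad\kappa=1,\ pb=q^2\ne0 .
\]
By rescaling $z$ and $J$ we make (\ref{gram}) equal to the Gram matrix of the three
eigenvectors in the row $\cE_1,\cE_2,\cE_3$ or $\cE_4$ respectively. Consider the
$\C(J)$-linear map which matches the two triples. It is an isometry, so after a
possible change of the sign of $z$ it preserves the bracket. It also intertwines the
operators $\ad w$. It therefore defines an isomorphism from $A$ to $\cE_k$ which
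matches the generators $w,z$, and this isomorphism is graded.

{\em Non-isomorphism.} By Lemma~\ref{ident} the identity $\St=0$ separates the
algebras $\cO$ from the algebras $\cE$. Let $C^1\supset C^2\supset\cdots$ denote the
lower central series. For $\cO(p,q)$ the defining relations give
\[
 C^2/[C^2,C^2]\simeq\C[\xi,\eta]/(\xi^2-4p,\ \eta^2-4q),\qquad
 \xi=\ad x,\quad\eta=\ad y .
\]
This module has one, two and four distinct weights in the three cases.

For an algebra $\cE$, Lemma~\ref{ident} shows that $A'$ is the only ideal of
codimension one which satisfies $\St=0$. The pair
$(\dim C^1/C^2,\ \dim C^2/C^3)$ for $A'$ equals
\[
 (3,3),\quad(1,0),\quad(0,0),\quad(3,1),\quad(3,0)
\]
for $\cE(u),\cE_1,\cE_2,\cE_3,\cE_4$ respectively. Finally, in $\cE(u)$ a generator of
$A/A'$ acts on $A'/[A',A']$ with eigenvalues proportional to $1,1\pm\kappa$. Their sum
fixes the factor, so $\kappa^2=4(u,u)$ is an invariant.\hfill$\blacksquare$

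\subsection{The remaining leading algebras}

For a polynomial $P$ put $\cA_P=\C[J]\h\oplus\C[J]\e\oplus P\C[J]\f$. The types
$\cA^0$, $\cA^1$ and $\cA^1_1$ of \cite{BM} correspond to $P=1$, $P=J$ and $P=J(J-1)$.

\begin{Pro}\label{rest}
An almost graded algebra with the leading algebra of $\cA^0$ or $\cA^1$ is isomorphic
to $\cA^0$ or $\cA^1$ respectively. Up to isomorphism there are exactly four algebras
with the leading algebra of $\cA^1_1$. They are $\cA_{J(J-1)}$, $\cA_{J^2}$ and
\begin{gather*}
 \Span(\vt+J\h,\ \h,\ J\e,\ J\f)\oplus J^2sl_2[J],\\
 \Span(\vt+\tfrac12J\h,\ \h,\ (1-J)\e,\ (1+J)\f)\oplus J^2sl_2[J].
\end{gather*}
\end{Pro}
{\bf Proof.} In all three cases $X$ is the sphere. Also $A_0\subset A'$, since
$\pi(A_0)$ has negative degree. Take $a_0\in A_0$ with leading term $\h$, so that
$(a_0,a_0)=1$. Let $A=A^-\oplus A^0\oplus A^+$ be the decomposition into generalised
eigenspaces of $\ad a_0$ for the eigenvalues $-2,0,2$. Each of $A^\pm$ lies in $A'$
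and spans a line over $\F$, and $A^0\cap A'\subset\C[J]a_0$. Let $a_\pm\in A^\pm$ be
non-zero elements of least degree. Then $[a_+,a_-]=P(J)a_0$, where $P$ has degree $0$,
$1$ and $2$ in the three cases.

If $A=A'$, a comparison of leading terms gives $A^0=\C[J]a_0$ and $A^\pm=\C[J]a_\pm$.
So $A\simeq\cA_P$, and we normalise $P$ by a scaling and an affine change of $J$.

Let $A\ne A'$. Since $A_m$ generates $A$, we have $A^0\cap A_m=\Span(a_0,w)$ with
$\pi w=\vt$. So $A^0\cap A'$ has no element of degree $m$. In the first two cases
$[A^+,A^-]$ contains such an element, and therefore $P$ is quadratic. The element
$[w,a_0]\in\C[J]a_0$ is orthogonal to $a_0$, so it is zero. Thus $\ad w$ acts on
$A^0\cap A'$ as $\vt$, and
\[
 A^0\cap A'=(\C\oplus J^2\C[J])\,a_0 .
\]
After rescaling, $P=J^2$ or $P=J^2-1$.

Write $[w,a_\pm]=\alpha_\pm a_\pm$, so that $(\alpha_++\alpha_-)P=2J^2$. The element
$[[w,a_+],a_-]=\alpha_+Pa_0$ lies in $A^0\cap A'$ and has degree three. Adding a
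multiple of $a_0$ to $w$, we get $\alpha_+P=\beta+\gamma J^3$ with $\gamma\ne0$. The
commutator $[[w,a_+],[w,a_-]]$ shows that
\[
 \alpha_+\alpha_-P=(\beta+\gamma J^3)(2J^2-\beta-\gamma J^3)/P
\]
is a polynomial. For $P=J^2$ this forces $\beta=0$, and we rescale $J$ to make
$\gamma=2$. For $P=J^2-1$ it forces $\{\beta+\gamma,\beta-\gamma\}=\{0,2\}$, so
$\beta=\gamma=1$ after a possible change of the sign of $J$. These data determine the
algebra generated by $w,a_0,a_\pm$, which is $A$. The two displayed algebras, filtered
by the degree in $J$, realise them.

The invariants used in Theorem~\ref{list} distinguish the four algebras. The module
$C^2/[C^2,C^2]$ has four weights for $\cA_{J(J-1)}$ and two for $\cA_{J^2}$. In the
last two algebras $A'/[A',A']$ has dimension one and zero.\hfill$\blacksquare$

For the fifth leading algebra $\lambda sl_2[\lambda]$, cases (a) and (b) of
Theorem~\ref{tri} say that $A$ is a subalgebra of $sl_2((\lambda^{-1}))$ complementary
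to $sl_2[[\lambda^{-1}]]$. These are the factoring subalgebras described in
\cite{Sok}. Every other deformation falls under case (c). We have not listed those
explicitly.

\section{Lax pairs corresponding to almost graded algebras}

Let $A$ have a leading algebra of the form (\ref{sphere}), with any simple $\g$.
Consider a zero curvature equation
\begin{equation}\label{zc}
 {\bf V}_x-{\bf U}_\tau+[{\bf U},{\bf V}]=0,\qquad
 {\bf U}(x,\tau),\ {\bf V}(x,\tau)\in A ,
\end{equation}
written using only the structure constants of $A$. In cases (a) and (b) of
Theorem~\ref{tri} we have $A\subset(\g\otimes K')^G$, as in the proof of
Theorem~\ref{char}. So (\ref{zc}) is an ordinary matrix Lax representation with a
finite reduction group, and the quotient of its spectral curve by this group is
rational or elliptic.

In case (c) we have $\pi{\bf U}=u\vt$ and $\pi{\bf V}=v\vt$ with scalar functions
$u,v$. The projection of (\ref{zc}) is the conservation law $u_\tau=v_x$. Locally
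there is a potential $\chi$ with $\chi_x=u$ and $\chi_\tau=v$. The substitution
$J=J_0e^{\chi}$ turns $\partial_x+u\vt$ and $\partial_\tau+v\vt$ into derivatives at
fixed $J_0$. Equation (\ref{zc}) then becomes a matrix Lax representation with a
variable spectral parameter, as in \cite{BZM}. Thus adding lower terms to the
commutation relations of $\fk\oplus L_{>0}$ always leads to a Lax representation of
one of these two kinds.

\end{document}
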